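\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[proposition]{Remarks}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\newcommand{\ot}{\otimes}
\newcommand{\co}{\mathrm{co}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Be}{B^{\mathrm{e}}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}
\title[Pure descent for comatrix corings]{Pure descent for comatrix corings:
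a direct proof of the Joyal-Tierney Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caenepeel, De Groot and Vercruysse extended the Joyal-Tierney Descent Theorem to
comatrix corings. We give a direct proof of their theorem. The definition of purity,
applied to a single cokernel, shows that taking coinvariants is exact, and one free
presentation then yields descent. The proof needs no character modules, no filtered
colimits and no comonadicity criterion. The method also applies to noncentral
extensions that are pure as bimodule maps.
\end{abstract}

\maketitle

\section*{Introduction}
Descent of modules along a faithfully flat morphism $B\to A$ of commutative rings goes
back to Grothendieck. Olivier \cite{Olivier} announced that flatness is superfluous:
descent is effective precisely when $B\to A$ is pure. This was also found by Joyal and
Tierney, who did not publish their proof, and it is often named after them.

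El Kaoutit and G\'omez Torrecillas \cite{EG} replaced the ring morphism by a
$(B,A)$-bimodule $\Sigma$, finitely generated and projective over $A$, and descent data
by comodules over the comatrix coring $\Sigma^*\ot_B\Sigma$. Caenepeel, De Groot and
Vercruysse \cite[Theorem 2.7]{CDV} carried the Joyal-Tierney Theorem over to this
setting: if $B\to \End_A(\Sigma)$ has central image, then descent is effective if and
only if this map is pure. Their descent theorem is the subject of the present note.

The proofs of pure descent that we know all begin by trading the pure map for split
maps. One way is to apply $\Hom_\ZZ(\bullet,\QQ/\ZZ)$, which turns a pure monomorphism
into a split epimorphism; one then constructs a split fork of character modules and
transports the conclusion back. This method is due to Mesablishvili \cite{M1}, and is
followed in \cite{Caenepeel,CDV,JT,M2,Stacks}. The other way relies on the theorem that
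a pure monomorphism is a filtered colimit of split monomorphisms. It is combined with a
variant of Duskin's monadicity theorem in \cite{M3}, and it underlies the
reconstruction of Olivier's argument by Andr\'e and Fiorot \cite{AF}.

Our observation is that no splitting is needed. Lifting a coinvariant element along a
morphism of descent data amounts to solving two linear equations. After extension of
scalars the coaction itself supplies a solution, and so, by the definition of purity,
there was a solution to begin with. Taking coinvariants is therefore exact. It then
commutes with tensor products, and this is the Descent Theorem. The step from
exactness to tensor products is the classical argument of Eilenberg and Watts
\cite{Eilenberg,Watts}, familiar in Hopf-Galois theory in connection with coflat
comodules, see \cite{Schneider} and \cite[Lemma 7.2]{CDV}. What we believe to be new is
the direct passage from purity to exactness, Proposition~\ref{pr:exact}.

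In Section~\ref{se:1}, we fix notation and describe the unit and counit of the descent
adjunction. This is standard and makes no use of purity. In Section~\ref{se:2}, we
prove the theorem of Caenepeel, De Groot and Vercruysse, with all eight of its
equivalent conditions (Theorem~\ref{th:main}); no result from the papers cited above is
assumed. Section~\ref{se:3} is a complement, in which we look at what the method gives
when the image of $B$ is not central.

\section{Preliminary results}\label{se:1}
Throughout, $A$ and $B$ are rings with unit, and $\Sigma$ is a $(B,A)$-bimodule which is
finitely generated and projective over $A$. The name of a module also stands for its
identity map. The dual $\Sigma^*=\Hom_A(\Sigma,A)$ is an $(A,B)$-bimodule, and for
every right $A$-module $M$ we identify
\begin{equation}\label{eq:hom}
M\ot_A\Sigma^*=\Hom_A(\Sigma,M),\qquad (m\ot_A g)(u)=mg(u).
\end{equation}
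Put $S=\Sigma\ot_A\Sigma^*=\End_A(\Sigma)$, with unit element $e$. The action of $B$ on
$\Sigma$ is a ring morphism $l:\ B\to S$, $l(b)=be=eb$. By definition, $l$ is
\emph{pure} in ${}_B\Mm$ if the right $B$-linear map
$$l_N:\ N\to N\ot_BS,\qquad l_N(n)=n\ot_Be,$$
is injective for every $N\in\Mm_B$. Following \cite{CDV}, $\Sigma\in{}_B\Mm$ is called
\emph{totally faithful} if, in every $N\in\Mm_B$, the only element $n$ with
$n\ot_Bu=0$ for all $u\in\Sigma$ is $n=0$. These two conditions are equivalent, since
\eqref{eq:hom} identifies $n\ot_Be$ with the map $u\mapsto n\ot_Bu$.

The comatrix coring is $\Dd=\Sigma^*\ot_B\Sigma$, with
$$\Delta(g\ot_Bu)=g\ot_Be\ot_Bu\quad\text{and}\quad \varepsilon_\Dd(g\ot_Bu)=g(u).$$
A right $\Dd$-comodule is a right $A$-module $M$ with an $A$-linear map
$\rho:\ M\to M\ot_A\Dd$ such that $(\rho\ot_A\Dd)\circ\rho=(M\ot_A\Delta)\circ\rho$ and
$(M\ot_A\varepsilon_\Dd)\circ\rho=M$. For $N\in\Mm_B$, the map $l_N\ot_B\Sigma$ makes
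$N\ot_B\Sigma$ a comodule; in particular $\Sigma$ is one, with coaction
$u\mapsto e\ot_Bu$. The tensor-Hom adjunction restricts to an adjunction $(K,R)$, where
$$K=\bullet\ot_B\Sigma:\ \Mm_B\to\Mm^\Dd,\qquad
R=\Hom^\Dd(\Sigma,\bullet):\ \Mm^\Dd\to\Mm_B,$$
with unit $\eta_N(n)=l_N(n)$ and counit $\varepsilon_M(x\ot_Bu)=x(u)$. As for any
adjunction, $K$ is fully faithful if and only if $\eta$ is invertible, and $K$ and $R$
are inverse equivalences if and only if $\eta$ and $\varepsilon$ both are invertible.

The left handed adjunction $(K',R')$ between ${}_B\Mm$ and ${}^\Dd\Mm$ is given by
$K'=\Sigma^*\ot_B\bullet$ and $R'={}^\Dd\Hom(\Sigma^*,\bullet)$. Up to reversing the
order of tensor factors, it is the adjunction $(K,R)$ for the triple
$(A^\op,B^\op,\Sigma^*)$, because the dual of $\Sigma^*$ is $\Sigma$. Passing to this
triple replaces $l$ by $l^\op:\ B^\op\to S^\op$.

To a right $\Dd$-comodule $(M,\rho)$ we associate the right $B$-module
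$X=M\ot_A\Sigma^*$, so that $M\ot_A\Dd=X\ot_B\Sigma$, and two right $B$-linear maps
$X\to X\ot_BS$, namely
\begin{equation}\label{eq:delta}
\delta=\rho\ot_A\Sigma^*\quad\text{and}\quad d=\delta-l_X.
\end{equation}
The following facts are well known, compare \cite[Propositions 1.3 and 2.4]{CDV}.

\begin{lemma}\label{le:formal}
We have $R(M)=\Ker d$ and $(d\ot_BS)\circ\delta=0$. The counit $\varepsilon_M$ is
bijective if and only if the natural map
\begin{equation}\label{eq:kappa}
\kappa:\ (\Ker d)\ot_B\Sigma\to\Ker(d\ot_B\Sigma)
\end{equation}
is bijective.
\end{lemma}

\begin{proof}
An element $x\in X=\Hom_A(\Sigma,M)$ is colinear if and only if
\begin{equation}\label{eq:colinear}
\rho(x(u))=x\ot_Bu\quad\text{for all }u\in\Sigma.
\end{equation}
Under \eqref{eq:hom} this reads $\delta(x)=x\ot_Be$, so $R(M)=\Ker d$.

Next, $d\ot_B\Sigma=\rho\ot_A\Dd-M\ot_A\Delta$. Coassociativity thus says that
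$(d\ot_B\Sigma)\circ\rho=0$, and tensoring with $\Sigma^*$ gives
$(d\ot_BS)\circ\delta=0$.

If $(d\ot_B\Sigma)(z)=0$, then applying $M\ot_A\Dd\ot_A\varepsilon_\Dd$ gives
$z=\rho\bigl((M\ot_A\varepsilon_\Dd)(z)\bigr)$. Hence $\rho$, which is injective by the
counit property, maps $M$ bijectively onto $\Ker(d\ot_B\Sigma)$. Finally,
$\kappa=\rho\circ\varepsilon_M$ by \eqref{eq:colinear}.
\end{proof}

\section{Purity and descent theory}\label{se:2}
From here on, $\ot$ means $\ot_B$. We use purity in the following form, which is
essentially the easy half of Cohn's description \cite{Cohn} by linear equations.

\begin{lemma}\label{le:pure}
Let $l$ be pure in ${}_B\Mm$, let $\varphi:\ Y'\to Y$ be a morphism in $\Mm_B$, and let
$y\in Y$. If $y\ot e\in\im(\varphi\ot S)$, then $y\in\im\varphi$.
\end{lemma}

\begin{proof}
The class of $y$ in $N=\Coker\varphi$ is killed by the injective map $l_N$.
\end{proof}

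This settles the unit at once. The argument is that of
\cite[Proposition 2.1]{Caenepeel} and \cite[Proposition 2.3]{CDV}.

\begin{proposition}\label{pr:unit}
The unit $\eta$ is invertible if and only if $l$ is pure in ${}_B\Mm$.
\end{proposition}

\begin{proof}
Purity says exactly that every $\eta_N$ is injective, so we only have to see that it
implies surjectivity. For $M=K(N)$, we have $X=N\ot S$ and $\delta=l_N\ot S$. Thus
every $x\in R(M)$ satisfies $x\ot e=(l_N\ot S)(x)$, and $x\in\im l_N$ by
Lemma~\ref{le:pure}.
\end{proof}

To deal with the counit, we retain only one identity from the comodule structure.

\begin{definition}
A \emph{predatum} is a right $B$-module $X$ with a right $B$-linear map
$\delta:\ X\to X\ot S$ such that $(d\ot S)\circ\delta=0$, where $d=\delta-l_X$. Its
module of \emph{coinvariants} is
$$X^\co=\Ker d=\{x\in X\mid \delta(x)=x\ot e\}.$$
A morphism $f:\ (X',\delta')\to(X,\delta)$ is a right $B$-linear map with
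$(f\ot S)\circ\delta'=\delta\circ f$.
\end{definition}

Morphisms send coinvariants to coinvariants. By Lemma~\ref{le:formal}, every comodule
$M$ gives a predatum with $X^\co=R(M)$. The next result is the heart of the proof.

\begin{proposition}\label{pr:exact}
Let $l$ be pure in ${}_B\Mm$. If a sequence $X'\xrightarrow{f}X\xrightarrow{g}X''$ of
morphisms of predata is exact in $\Mm_B$, then so is
$(X')^\co\to X^\co\to (X'')^\co$.
\end{proposition}

\begin{proof}
Take $y\in X^\co$ with $g(y)=0$, and write $y=f(x)$ with $x\in X'$. We need
$x'\in X'$ with $d'(x')=0$ and $f(x')=y$. In other words, we need $(0,y)$ to lie in the
image of
$$\varphi=(d',f):\ X'\to (X'\ot S)\oplus X.$$
This follows from Lemma~\ref{le:pure}, because
$$(\varphi\ot S)(\delta'(x))=\bigl((d'\ot S)(\delta'(x)),\ \delta(f(x))\bigr)
=(0,\ y\ot e)=(0,y)\ot e.$$
\end{proof}

\begin{proposition}\label{pr:counit}
If $l$ is pure in ${}_B\Mm$ and $l(B)$ is central in $S$, then $\varepsilon_M$ is
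bijective for every $M\in\Mm^\Dd$.
\end{proposition}

\begin{proof}
Since $l$ is injective with central image, $B$ is commutative and its two actions on
$S$ agree. All tensor products below are therefore ordinary tensor products of modules
over a commutative ring. Let $(X,\delta)$ be the predatum \eqref{eq:delta} of $M$. For
every $B$-module $P$, the pair $(P\ot X,P\ot\delta)$ is again a predatum, functorially
in $P$, and its coinvariants are $\Ker(P\ot d)$.

Choose an exact sequence of $B$-modules $F_1\to F_0\to\Sigma\to0$ with $F_0$ and $F_1$
free. It stays exact after tensoring with $X$, so Proposition~\ref{pr:exact} shows that
$$\Ker(F_1\ot d)\to\Ker(F_0\ot d)\to\Ker(\Sigma\ot d)\to0$$
is exact. Now $F_i\ot d$ is a direct sum of copies of $d$. Hence the first arrow is the
map $F_1\ot\Ker d\to F_0\ot\Ker d$, whose cokernel is $\Sigma\ot\Ker d$. It follows that
the natural map $\Sigma\ot\Ker d\to\Ker(\Sigma\ot d)$ is bijective. Up to the order of
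the factors this map is $\kappa$, and Lemma~\ref{le:formal} applies.
\end{proof}

We can now state the Descent Theorem.

\begin{theorem}[{\cite[Theorem 2.7]{CDV}}]\label{th:main}
Suppose that $\Sigma\in{}_B\Mm_A$ is finitely generated and projective over $A$, and
that all right $A$-linear endomorphisms of $\Sigma$ are left $B$-linear. The following
assertions are equivalent:
\begin{enumerate}
\item $K$ and $R$ are inverse equivalences between $\Mm_B$ and $\Mm^\Dd$;
\item $K'$ and $R'$ are inverse equivalences between ${}_B\Mm$ and ${}^\Dd\Mm$;
\item $K$ is fully faithful;
\item $K'$ is fully faithful;
\item $l:\ B\to S$ is pure in ${}_B\Mm$;
\item $\Sigma$ is a totally faithful left $B$-module;
\item $l:\ B\to S$ is pure in $\Mm_B$;
\item $\Sigma^*$ is a totally faithful right $B$-module.
\end{enumerate}
\end{theorem}

\begin{proof}
The hypothesis on endomorphisms says that $l(B)$ is central in $S$.\\
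$\underline{1)\Rightarrow3)}$ is clear, and $\underline{5)\Leftrightarrow6)}$ was seen in
Section~\ref{se:1}.\\
$\underline{3)\Rightarrow5)}$ follows from Proposition~\ref{pr:unit}.\\
$\underline{5)\Rightarrow1)}$ follows from Propositions \ref{pr:unit} and
\ref{pr:counit}.\\
So 1), 3), 5) and 6) are equivalent. For the triple $(A^\op,B^\op,\Sigma^*)$, this says
that 2), 4), 7) and 8) are equivalent.\\
$\underline{5)\Leftrightarrow7)}$. Either condition makes $l$ injective, and hence $B$
commutative. Left and right $B$-modules are then the same, and, as the two actions on
$S$ agree, the switch map is an isomorphism $N\ot S\to S\ot N$ sending $n\ot e$ to
$e\ot n$.
\end{proof}

\begin{remarks}
1) For a morphism $B\to A$ of commutative rings and $\Sigma=A$, Theorem~\ref{th:main}
is the theorem of Olivier and Joyal-Tierney. In that case $S=A$, $e=1$ and
$(X,\delta)=(M,\rho)$.\\
2) If $l$ has a left $B$-linear retraction $r$, then $(X\ot r)\circ\delta$ is a natural
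projection of $X$ onto $X^\co$, and Proposition~\ref{pr:exact} is obvious. The
character modules of \cite{M1,CDV} and the filtered colimits of \cite{M3,AF} serve to
produce a substitute for $r$. Lemma~\ref{le:pure} is enough for us because we lift one
element at a time, and ask for no compatibility between the lifts.
\end{remarks}

\section{The case where $B$ is not central}\label{se:3}
Centrality plays no role in Proposition~\ref{pr:exact}. This has the following
consequence, which for faithfully flat $\Sigma$ is contained in
\cite[Theorem 3.9]{CDV}.

\begin{corollary}\label{co:proj}
If $\Sigma\in{}_B\Mm$ is totally faithful, then $\Sigma$ is a projective object of
$\Mm^\Dd$.
\end{corollary}

\begin{proof}
The cokernel of a colinear map is a comodule, so an epimorphism $M'\to M$ in $\Mm^\Dd$
is surjective. It induces an exact sequence of predata $X'\to X\to0$, and
$R(M')\to R(M)$ is surjective by Proposition~\ref{pr:exact}.
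\end{proof}

On the other hand, centrality cannot simply be omitted from
Proposition~\ref{pr:counit}, even when $A$ and $B$ are commutative.

\begin{example}
Let $A=k$ be a field, $B=k[t]/(t^2)$, and $\Sigma=B\oplus B/tB$. Then $\Sigma$ is
totally faithful, as it has $B$ as a direct summand. Since $\Dd$ is a coalgebra over a
field, monomorphisms in $\Mm^\Dd$ are injective. But $K$ sends the inclusion $tB\to B$
to a map that kills the nonzero summand $tB\ot B/tB$. So $K$ is not an equivalence.
\end{example}

A sufficient condition for descent without centrality is given in
\cite[Proposition 2.5]{CDV}, see also \cite{M2}: writing
$C=\Hom_\ZZ(\bullet,\QQ/\ZZ)$, one asks that $C(l)$ be a split epimorphism of
$B$-bimodules. Our method covers this as well. For $B$-bimodules $W$ and $V$, let
$W\ot_{\Be}V$ be the quotient of $W\ot_\ZZ V$ by the relations
$bwb'\ot_\ZZ v=w\ot_\ZZ b'vb$. We say that $l$ is \emph{pure as a bimodule map} if
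$W\ot_{\Be}l$ is injective for every $W$. This holds if $C(l)$ splits: the natural
isomorphism $C(W\ot_{\Be}V)\cong{}_B\Hom_B(W,C(V))$ then shows that
$C(W\ot_{\Be}l)$ is surjective.

\begin{proposition}
If $l$ is pure as a bimodule map, then both $(K,R)$ and $(K',R')$ are pairs of inverse
equivalences.
\end{proposition}

\begin{proof}
The hypothesis is left-right symmetric, so we only treat $(K,R)$. For $P\in{}_B\Mm$,
$N\in\Mm_B$ and a bimodule $V$, we identify
$$(P\ot_\ZZ N)\ot_{\Be}V=N\ot V\ot P.$$
Taking $P=B$, we see that $l$ is pure in ${}_B\Mm$, so $\eta$ is invertible by
Proposition~\ref{pr:unit}.

Let $(X,\delta)$ be the predatum of a comodule $M$, and put $H(P)=\Ker(d\ot P)$ for
$P\in{}_B\Mm$. Let $f:\ P'\to P$ be left $B$-linear, and suppose that
$y=(X\ot f)(x)$ lies in $H(P)$. We claim that $y$ comes from $H(P')$. Consider the
bimodule map
$$\Phi=(P'\ot_\ZZ d,\ f\ot_\ZZ X):\
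P'\ot_\ZZ X\to \bigl(P'\ot_\ZZ(X\ot S)\bigr)\oplus(P\ot_\ZZ X).$$
We have
$$\Phi\ot_{\Be}B=(d\ot P',\ X\ot f),\qquad
\Phi\ot_{\Be}S=(d\ot S\ot P',\ X\ot S\ot f).$$
The second map sends $(\delta\ot P')(x)$ to
$(0,(\delta\ot P)(y))=(0,(l_X\ot P)(y))$. Thus the class of $(0,y)$ in
$(\Coker\Phi)\ot_{\Be}B$ is killed by the injective map $(\Coker\Phi)\ot_{\Be}l$.
Hence $(0,y)\in\im(\Phi\ot_{\Be}B)$, which is our claim.

For a free presentation $F_1\to F_0\to\Sigma\to0$ in ${}_B\Mm$, the claim and the
right exactness of $X\ot\bullet$ show that $H(F_1)\to H(F_0)\to H(\Sigma)\to0$ is
exact. Since $H(F_i)=(\Ker d)\ot F_i$, the map $\kappa$ of \eqref{eq:kappa} is
bijective, and so is $\varepsilon_M$ by Lemma~\ref{le:formal}.
\end{proof}

\end{document}
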